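# Amortized Permutation Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A permutation test with $B$ permutations costs $B$ evaluations of its statistic. Cheap permutation tests avoid this cost by permuting bins of datapoints, but they are different tests, whose power must be analyzed anew for each statistic. We show that the standard test itself can be reproduced at about the price of one evaluation. We construct exchangeable families of $M$ relabelings on which a polynomial statistic can be evaluated all at once. The resulting tests have exact level. On every dataset and for every statistic, their p-value is within total variation distance $O(B/M)$ of the standard p-value. For a quadratic statistic on $n$ points, the time is $O(n^2+M\log M)$ for the wild bootstrap and $O(n^2)+\mathrm{poly}(M)$ for multisample tests with arbitrary sample sizes. For independence tests over the full symmetric group, including the HSIC, distance covariance and Mantel tests, time $O(n^2\log n)$ buys $M\asymp n^{1/6}$ relabelings. Power guarantees for standard permutation tests therefore carry over with no additional assumptions.

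## 1. Introduction

Permutation tests are the usual way to calibrate a nonparametric statistic. Their level is exact at every sample size (Hoeffding, 1952; Dwass, 1957), and with suitable U-statistics they attain minimax separation rates (Berrett et al., 2021; Kim et al., 2022). Their drawback is that the statistic is recomputed for each of $B$ relabelings, and level $\alpha$ calls for $B\gtrsim1/\alpha$.

Domingo-Enrich, Dwivedi and Mackey (2025) removed most of this cost by permuting $s$ bins of datapoints, and they proved that the binned tests keep the minimax rates. A basic question remains: must one give up the standard test in order to make it cheap?

We show that one need not. We keep the statistic, and we keep each relabeling uniformly random, exactly or up to a negligible error. We change only the *dependence* among the relabelings. Section 3 chooses this dependence so that all permuted statistics can be computed together. Section 4 proves that the p-value is almost unaffected by it, whatever the data and the statistic. Section 5 draws the consequences for power.

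### 1.1 Related work

The guarantees of Domingo-Enrich et al. (2025) concern particular U and V-statistics under moment conditions. They show that a sufficient separation for the binned test is close to a sufficient separation for the standard test. They do not compare the two powers. For independence, those authors use the wild bootstrap, noting that uniform bin permutations would need order $s^4$ sufficient statistics.

Droz (2018) used the fast Fourier transform (FFT) to evaluate Pearson's correlation on all cyclic shifts of a random matching. He bounded the variance of the resulting p-value estimate by character theory and sketched an extension to distance correlation. Our use of the FFT for matchings follows his idea. His bound applies to cosets drawn independently of the observed matching. His exact variant adds a coset through the observed matching, which the bound does not cover. Making that coset's weight smaller than $\alpha$ takes more than $1/\alpha$ cosets. Our main technical result constructs a family that is accurate *given that it contains the observed matching*.

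Testing with a subgroup goes back to Chung and Fraser (1958), and Koning and Hemerik (2024) design small subgroups for location models. The validity of exchangeable families of relabelings is due to Besag and Clifford (1989) and Ramdas et al. (2023). Kim and Kim (2026) characterize which permutation distributions retain optimal local power for the difference in means.

We also borrow from derandomization. Polynomial and linear constructions of limited independence, and their use in sampling, appear in Joffe (1974), Chor and Goldreich (1989) and Goldreich and Levin (1989). Hashing products by sums of hashes before a Fourier transform appears in Pagh (2013).

Other accelerations replace permutation by asymptotic calibration (Shekhar et al., 2022; Laumann et al., 2026), or speed up each evaluation while still paying for every permutation (Choi et al., 2026). In principle, rectangular matrix multiplication (Coppersmith, 1982) evaluates a dense quadratic form at $n^{0.17}$ independent label vectors in time $n^2\,\mathrm{polylog}(n)$. It does not apply directly to sparse statistics or to matchings.

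### 1.2 Contributions

1. We give exact tests whose p-value is within total variation $O(B/M)$ of the standard one on every dataset (Thm. 2). No condition is placed on the statistic or the distribution.
2. For sign flips and the wild bootstrap, one pass over the terms of the statistic and one Walsh–Hadamard transform evaluate all $M$ relabelings (Thm. 1a). This holds for statistics of any fixed order, sparse or dense.
3. For multisample tests with arbitrary sample sizes, we give three-wise independent uniform relabelings with additive overhead (Thm. 1b).
4. For independence tests over the full symmetric group, we give an exact test with a polynomial speed-up (Thm. 1c and Prop. 3).

### 1.3 Notation

We write $[n]=\{1,\dots,n\}$, $S_n$ for the symmetric group and $d_{\rm TV}$ for the total variation distance between laws. Arithmetic is exact, and arithmetic operations and random draws have unit cost. The order $d$ of the statistic and the number $K$ of samples are fixed, and $O(\cdot)$ may depend on them.

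## 2. Background on hypothesis testing

We write the data as $(D,x)$, where the *labeling* $x$ lies in a finite set $\mathcal L$. The null hypothesis implies that $x$ is uniform on $\mathcal L$ given $D$. We write $T(y)$ for the statistic computed from $D$ and a labeling $y$. We consider three sets $\mathcal L$.

- **Signs:** $\mathcal L=\{\pm1\}^n$. This covers sign-flip tests, paired tests and wild bootstrap independence tests. In the last case, $D$ lists each swappable pair of observations in random order, and $x$ records the true orders.
- **Labels:** $\mathcal L$ is the set of $x\in[K]^n$ with $n_c$ entries equal to $c$, for each $c$. This covers homogeneity testing, where $D$ is the pooled sample in random order.
- **Matchings:** $\mathcal L=S_n$. This covers independence testing, where $D$ lists $Y_1,\dots,Y_n$ together with the $Z$'s in random order.

The next two definitions are needed only for running times.

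**Definition 1 (Local statistic).** A statistic of signs or labels is *local of order $d$ with $m$ terms* if $T=\sum_{e=1}^m t_e$, where each $t_e$ depends on at most $d$ known coordinates and takes unit time to evaluate.

**Definition 2 (Matching statistic).** A *matching statistic of order $d\ge2$* has the form
$$T(y)=\sum_{i_1,\dots,i_d\in[n]}A(i_1,\dots,i_d)\,C(y(i_1),\dots,y(i_d)),$$
where each entry of $A$ and $C$ takes unit time to evaluate.

**Example 1 (Kernel, distance and graph statistics).** The maximum mean discrepancy, the energy statistic and wild-bootstrapped independence V-statistics are local of order 2 with $m=O(n^2)$. So is every quadratic test statistic of Domingo-Enrich et al. (2025). An edge-count statistic on a graph has one term per edge. The Hilbert–Schmidt independence criterion (HSIC), squared distance covariance and the Mantel statistic are matching statistics of order 2.

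Given labelings $x_0=x,x_1,\dots,x_B$, draw independent uniform $U_0,\dots,U_B,V\in[0,1]$ and set
$$N=\#\{b\in[B]:(T(x_b),U_b)>(T(x_0),U_0)\},\qquad \hat p=\frac{N+V}{B+1},\tag{1}$$
where pairs are compared lexicographically. The test rejects when $\hat p\le\alpha$. The *standard test* takes $x_1,\dots,x_B$ independent and uniform, and we write $\hat p_{\rm std}$ for its p-value. The *full-group p-value* is
$$p^\star=\Pr\big((T(y),U)>(T(x),U_0)\mid D,x,U_0\big),$$
for independent uniform $y\in\mathcal L$ and $U\in[0,1]$.

## 3. Amortized permutation testing

A *design* is an exchangeable random sequence $(x_0,\dots,x_M)$ in $\mathcal L$ with uniform marginals. The *amortized test* draws a design conditionally on $x_0=x$, evaluates $T$ on it, and returns (1) for some $B\le M$. Each design below is a random family listed in uniformly random order, so exchangeability is automatic. Table 1 summarizes the costs.

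**Table 1.** Time for order-2 statistics with $O(n^2)$ terms, up to constants. Taking $M\asymp B/\varepsilon$ puts the amortized p-value within total variation $\varepsilon$ of the standard one.

| Test | Standard | Cheap, $s$ bins | Amortized |
|---|---|---|---|
| Sign flips, wild bootstrap | $Bn^2$ | $n^2+Bs^2$ | $n^2+M\log M$ |
| Two equal samples | $Bn^2$ | $n^2+Bs^2$ | $n^2+nM\log M$ |
| $K$ samples, any sizes | $Bn^2$ | $n^2+Bs^2$ | $\min(n^2+M^7,\ n^2M^{1/3}+nM\log M)$ |
| Independence, all of $S_n$ | $Bn^2$ | not treated | $(n^2+Mn^{11/6})\log n$ |

### 3.1 Amortized sign-flip and wild bootstrap tests

Let $M+1=2^r\ge4$. Draw independent uniform signs $\epsilon_i$ and vectors $h_i\in\mathbb F_2^r$ for $i\in[n]$. The *sign design* lists the labelings $(\epsilon_i(-1)^{\langle h_i,u\rangle})_{i\in[n]}$ for $u\in\mathbb F_2^r$. Given that the first member is $x$, the others are
$$y^u=\big(x_i(-1)^{\langle h_i,u\rangle}\big)_{i\in[n]},\qquad u\ne0,$$
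in random order. Distinct nonzero vectors of $\mathbb F_2^r$ are linearly independent, so these labelings are pairwise independent and uniform.

> **Algorithm 1 (Amortized sign-flip testing).**
> 1. Draw $h_1,\dots,h_n$, and set an array $W$ indexed by $\mathbb F_2^r$ to zero.
> 2. For each monomial $c\prod_{i\in S}y_i$ of $T$, add $c\prod_{i\in S}x_i$ to $W(\sum_{i\in S}h_i)$.
> 3. Apply the Walsh–Hadamard transform to $W$. Entry $u$ is now $T(y^u)$.
> 4. Compare entry $0$ with $B$ other entries, drawn without replacement, as in (1).

### 3.2 Amortized tests of homogeneity

Let $\mathbb F$ be the field with $M+1=2^r\ge4$ elements, and fix $Q=2^{r'}\le M+1$. Round the proportions $n_c/n$ to multiples $\theta_c$ of $1/Q$ that sum to one, with error at most $1/Q$ each. Fix a map $\kappa:\mathbb F\to[K]$ that equals $c$ on a fraction $\theta_c$ of $\mathbb F$ and depends only on the first $r'$ coordinates in some $\mathbb F_2$-basis.

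Draw independent uniform polynomials $P_1,\dots,P_n$ over $\mathbb F$ of degree at most 2, and form the *raw labelings*
$$y^u=\big(\kappa(P_i(u))\big)_{i\in[n]},\qquad u\in\mathbb F.$$
Then *repair* each $y^u$ independently. From each class that is too large, remove a uniformly random set of the excess size. Distribute the removed positions uniformly at random to fill the classes that are too small. The *label design* lists the repaired labelings.

By interpolation, any three raw labelings are independent, and hence so are any three repaired ones. Each repaired labeling is uniform, because its law is invariant under permuting positions. The law of the whole construction is also invariant. So we can condition on $x_0=x$ by applying a uniformly random permutation of positions that carries $x_0$ to $x$.

### 3.3 Amortized tests of independence

Let $n$ exceed a sufficiently large universal constant $n_\star$. Choose:

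- a prime $q\in[n^{1/6},2n^{1/6}]$;
- an integer $n_0\in[n/q,\,n/q+q^2)$ such that $q^2$ divides $n-n_0$;
- the integer $k=\lceil32\,n\log n/q\rceil$.

Split $[n]$ into a *reservoir* $\Gamma$ of size $n_0$ and a *grid* made of disjoint copies of $\mathbb Z_q^2$. For $v\in\mathbb Z_q^2$, let $a_v$ translate every copy by $v$. For a permutation $g$ of $\Gamma$, let $g\oplus a_v$ act as $g$ on $\Gamma$ and as $a_v$ on the grid.

A *noise permutation* is a product of $k$ independent steps. Each step does nothing with probability $1/2$. Otherwise it swaps two independent uniform, possibly equal, points of $[n]$.

A *block* consists of the $q$ matchings
$$x^z=\sigma\,\ell_z\,(g_z\oplus a_{(z,z^2)})\,\tau,\qquad z\in\mathbb Z_q.\tag{2}$$
Here $\sigma$ and $\tau$ are uniform in $S_n$, the $g_z$ are uniform permutations of $\Gamma$, the $\ell_z$ are noise permutations, and all are independent. The *matching design* lists the $M+1=Lq$ members of $L$ independent blocks. To condition on $x_0=x$, choose the order first. Then, in the block containing $x_0$, solve (2) for $\tau$.

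The translations make the FFT available. On their own they would be easy to detect, since any two members would differ by a permutation made only of $q$-cycles. The noise scrambles those cycles, and the reservoir supplies the short cycles of a uniform permutation.

### 3.4 Running time and finite-sample exactness

Our first theorem is proved in App. A.

**Theorem 1 (Cost of amortized testing).** Given $x_0=x$, a design can be drawn and $T(x_0),\dots,T(x_M)$ computed at the following costs.

(a) *Signs.* For a local statistic, time $O(m+n+M\log M)$ and working memory $O(n+M)$.

(b) *Labels.* For a local statistic and $Q=M+1$, expected time $O(m+nM+M^{3d+1})$. If $d=2$, the choice $Q\asymp M^{1/3}$ gives expected time $O(m+n^2M^{1/3}+nM\log M)$. If also $K=2$ and $n_1=n_2$, the choice $Q=2$ gives $O(m+n^2+nM\log M)$.

(c) *Matchings.* For a matching statistic, time $O\big((n^d+Mn^{d-1/6})\log n\big)$.

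**Proposition 1 (Amortized tests are exact).** Under the null hypothesis, $\hat p$ is uniform on $[0,1]$, for every design and statistic.

*Proof.* Given $D$, the labeling $x$ is uniform, so $(x_0,\dots,x_M)$ has the unconditional law of the design. The pairs $(T(x_b),U_b)$ for $0\le b\le B$ are then exchangeable and almost surely distinct. Hence $N$ is uniform on $\{0,\dots,B\}$. ∎

## 4. Power of amortized testing

### 4.1 Power guarantees on every dataset

Our main theorem is proved in App. B.

**Theorem 2 (Amortized tests reproduce standard tests).** Fix any dataset $(D,x)$, any function $T:\mathcal L\to\mathbb R$ and any $B\le M$. Then
$$d_{\rm TV}(\hat p,\hat p_{\rm std})\le c_\star\,\frac BM .$$
For the sign and label designs, $c_\star=2$, and $\hat p$ has exactly the same mean and variance as $\hat p_{\rm std}$. For the matching design, $c_\star=30$, provided that $n\ge n_\star$ and $B\le n^4$.

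**Remark 1 (Size of the overhead).** The HSIC experiment of Domingo-Enrich et al. (2025) has 2048 datapoints and $B=1279$. With $M=2^{18}-1$, the wild bootstrap test is reproduced to within $0.01$ on every dataset. The transform takes $4.7$ million additions, about the number of entries in one Gram matrix.

**Remark 2 (Small p-values).** The second claim of Thm. 2 allows $B=M$. Thus Alg. 1 estimates a p-value with the mean squared error of $M$ independent permutations, at an amortized cost of $O(\log M)$ per permutation. This cost depends on neither $n$ nor $d$.

### 4.2 Binomial comparison method

Theorem 2 rests on the next proposition, proved in App. C. It is a relative of the finite de Finetti theorem of Diaconis and Freedman (1980), in which one covariance determines the mixing law.

**Proposition 2 (Binomial comparison).** Let $I_1,\dots,I_M$, with $M\ge2$, be exchangeable $\{0,1\}$-valued variables with mean $p$. Suppose that $\mathrm{Cov}(I_1,I_2)\le\eta\,p(1-p)+\delta$ for some $\eta,\delta\ge0$. Then, for $B\le M$,
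$$d_{\rm TV}\big(I_1+\dots+I_B,\ \mathrm{Bin}(B,p)\big)\le \frac{2B}M+B\eta+B^2\delta .$$

For signs and labels the relevant covariance is zero. Members of a block (2) are not jointly close to independent, because their ratios nearly commute. Nevertheless, App. D shows that no bounded function of a single member can exploit this.

**Proposition 3 (Conditional decorrelation of a block).** Let $n\ge n_\star$, let $z_0,z_1,z_2\in\mathbb Z_q$ be distinct, and let $f:S_n\to[0,1]$ have uniform mean $p$. For every $x\in S_n$, conditionally on $x^{z_0}=x$,
$$|\mathbb E f(x^{z_1})-p|\le n^{-9}$$
and
$$\mathbb E\big[(f(x^{z_1})-p)(f(x^{z_2})-p)\big]\le\frac{12}q\,p(1-p)+4n^{-9/2}.$$

## 5. Minimax optimality of amortized testing

**Corollary 1 (Transfer of power guarantees).** In the setting of Thm. 2, let the data have any distribution and put $\varepsilon=c_\star B/M$. For every $\alpha$,
$$|\Pr(\hat p\le\alpha)-\Pr(\hat p_{\rm std}\le\alpha)|\le\varepsilon .$$
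Moreover, for every $\gamma>0$ and with $\varepsilon'=\varepsilon+1/(B\gamma^2)$,
$$\Pr(p^\star\le\alpha-\gamma)-\varepsilon'\le\Pr(\hat p\le\alpha)\le\Pr(p^\star\le\alpha+\gamma)+\varepsilon'.$$

*Proof.* Average Thm. 2 over the data. For the second claim, the standard count $N$ is $\mathrm{Bin}(B,p^\star)$ given $(D,x,U_0)$. Hence $\mathbb E(\hat p_{\rm std}-p^\star)^2\le(B/4+1)/(B+1)^2\le1/B$, and Chebyshev's inequality applies. ∎

Suppose that the standard test has power $1-\beta/2$ on some class of alternatives. Then the amortized test with $M\ge2c_\star B/\beta$ has power $1-\beta$ on that class. In particular, the discrete and Hölder minimax rates of Kim et al. (2022) carry over, for both homogeneity and independence.

The corollary gives more than rates. If $M/B\to\infty$, the rejection probabilities of the two tests differ by $o(1)$, uniformly over all distributions, statistics and levels. Sharp separation constants and limiting local power are therefore preserved. So is the asymptotic validity of studentized tests under weak null hypotheses (Chung and Romano, 2013).

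## 6. Discussion and extensions

**Functions of several statistics.** Theorem 2 holds for arbitrary $T$. A function of $J$ local or matching statistics is handled by evaluating all $J$ on the same design. This covers studentized statistics, maxima over kernel bandwidths and maxima over many hypotheses.

**Limitations.** Our benchmark is one term-by-term evaluation, and special statistics may admit faster evaluation than that. The sign design and the balanced label design have small constants, but we have not run experiments. For unequal sample sizes, the exponent $3d+1$ is large. The matching design is an asymptotic result whose constants are impractical. We have not optimized the exponent $1/6$.

**Open problems.** Is overhead nearly linear in $M$ attainable for all sample sizes? Can an exact test over $S_n$ with the guarantee of Thm. 2 reach $M=n^{1-o(1)}$ in nearly quadratic time?

## Appendix A. Proof of Thm. 1: Cost of amortized testing

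### A.1 Signs

Each term expands into at most $2^d$ monomials. At $y^u$, the monomial $c\prod_{i\in S}y_i$ equals
$$c\prod_{i\in S}x_i\cdot(-1)^{\langle\sum_{i\in S}h_i,\,u\rangle}.$$
Hence $T(y^u)=\sum_vW(v)(-1)^{\langle v,u\rangle}$, with $W$ as in step 2 of Alg. 1. The transform takes $O(M\log M)$ additions, and the terms can be streamed.

### A.2 Labels

Drawing and conditioning the design takes time $O(nM)$, and we compute $T(x_0)$ directly. For $b\ge1$, the member $x_b$ and its raw version are independent of $x_0$. The class sizes of a raw labeling are binomial, with means within $n/Q$ of the $n_c$. So the number $R$ of repaired positions satisfies
$$(\mathbb ER^2)^{1/2}\le K(\sqrt n+n/Q).\tag{3}$$
The term $n/Q$ is absent if $\theta_c=n_c/n$ for all $c$.

*General $d$.* Suppose that $M>\sqrt n$. Merge terms that depend on the same coordinates. This leaves $O(n^d)=O(M^{2d})$ terms, and direct evaluation costs $O(M^{2d+1})$.

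Now suppose that $M\le\sqrt n$. Group the positions into $(M+1)^3$ bins according to $P_i$. Every raw labeling is constant on bins. In one pass, add the table of values of each term to a table indexed by the $d$ bins of its coordinates. Each $T(y^u)$ is then a sum of $O(M^{3d})$ table entries.

Finally, recompute each term for just those labelings in which one of its coordinates was repaired. By symmetry and (3) with $Q=M+1$, a given position is repaired with probability at most $K(n^{-1/2}+1/M)\le2K/M$. The expected number of recomputations is therefore $O(m)$.

*The case $d=2$.* Write $T(y)=e(y)^\top Ge(y)$, where $e(y)\in\{0,1\}^{nK}$ is the one-hot encoding and $G$ is symmetric. The map $u\mapsto P_i(u)$ is $\mathbb F_2$-affine, because squaring is $\mathbb F_2$-linear. So each coordinate of $e(y^u)$, as a function of $u$, factors through an affine map to $\mathbb F_2^{r'}$. It therefore has at most $Q$ nonzero Walsh coefficients. All of these are found in time $O(nM\log M)$.

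For each row of $G$, we form the corresponding combination of coefficient lists in time $O(nQ+M)$ and apply one transform. This gives $Ge(y^u)$ for all $u$ in time $O(n^2Q+nM\log M)$.

A repair adds to $e=e(y^u)$ a vector $\xi$ with $2R$ nonzero entries. Then $e^\top Ge+2\xi^\top Ge+\xi^\top G\xi$ costs $O(n+R^2)$. By (3), the total expected time is
$$O(m+n^2Q+nM\log M+Mn^2/Q^2).$$
Take $Q\asymp M^{1/3}$. For two equal samples take $Q=2$, in which case the last term is absent.

### A.3 Matchings

It suffices to handle one block in time $O(n^d\log n)$, since $L\le1+Mn^{-1/6}$. Let permutations act on tuples coordinatewise, and put $A'=A\circ\tau^{-1}$ and $C'=C\circ\sigma$. Then
$$T(x^z)=\sum_{\mathbf i\in[n]^d}A'(\mathbf i)\,C'\big(\ell_z(g_z\oplus a_{(z,z^2)})\mathbf i\big).$$

First compute $T^\circ(v)=\sum_{\mathbf i\in\mathrm{grid}^d}A'(\mathbf i)C'(a_v\mathbf i)$ for all $v\in\mathbb Z_q^2$. The group $\mathbb Z_q^2$ acts freely on $\mathrm{grid}^d$. Each of its at most $n^d/q^2$ orbits contributes one cyclic cross-correlation, which the FFT computes in time $O(q^2\log q)$.

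The sums $T(x^z)$ and $T^\circ(z,z^2)$ differ only on tuples with a coordinate that lies in $\Gamma$ or is translated to a point moved by $\ell_z$. There are at most $d(n_0+2k)n^{d-1}$ such tuples, and we correct them directly. Since $q(n_0+2k)=O(n\log n)$, the claim follows. ∎

## Appendix B. Proof of Thm. 2: Amortized tests reproduce standard tests

By convexity of total variation, we may condition on $U_0$. Extend the tie-breakers to $U_1,\dots,U_M$, and let $I_b$ indicate that $(T(x_b),U_b)>(T(x),U_0)$. The variables $I_1,\dots,I_M$ are exchangeable. Given the design, they are independent with means $f(x_b)$, where
$$f(y)=\Pr\big((T(y),U)>(T(x),U_0)\big).$$
Let $p$ be the uniform mean of $f$. The standard count is $\mathrm{Bin}(B,p)$, so it suffices to compare $N=I_1+\dots+I_B$ with this law.

*Signs and labels.* Given $x_0=x$, the labelings $x_1$ and $x_2$ are independent and uniform. So the $I_b$ have mean $p$ and are uncorrelated. Hence $N$ has the binomial mean and variance, and Prop. 2 gives the bound $2B/M$.

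*Matchings.* Condition on the ordering of the design. There are three cases.

- If $x_1$ and $x_2$ lie in different blocks, one of them is uniform and independent of the other. Then $\mathbb E(I_1-p)(I_2-p)=0$.
- If they lie in the block of $x_0$, Prop. 3 applies.
- If they lie together in another block, Prop. 3 applies after averaging over a third member of that block.

They share a block with probability $(q-1)/(M-1)\le2q/M$. Therefore
$$\mathrm{Cov}(I_1,I_2)\le\mathbb E(I_1-p)(I_2-p)\le\frac{24\,p(1-p)+8qn^{-9/2}}M .$$
Also, $p'=\mathbb EI_1$ satisfies $|p'-p|\le\frac{q-1}{M}\,n^{-9}\le n^{-9}$. For large $n$ it follows that
$$\mathrm{Cov}(I_1,I_2)\le\frac{24}M\,p'(1-p')+\frac{n^{-4}}M .$$
Proposition 2 now bounds the distance from $N$ to $\mathrm{Bin}(B,p')$ by $(26+Bn^{-4})B/M\le27B/M$. Replacing $p'$ by $p$ adds at most $B|p'-p|\le B/M$. ∎

## Appendix C. Proof of Prop. 2: Binomial comparison

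Assume that $0<p<1$, since the claim is otherwise trivial. Write $\bar p=1-p$ and fix $E\subseteq\{0,\dots,B\}$. By Stein's method for the binomial law (Ehm, 1991), there is a function $g$ with
$$p(B-j)g(j+1)-\bar p\,j\,g(j)=\mathbf 1_E(j)-\mathrm{Bin}(B,p)(E),\qquad0\le j\le B,$$
and
$$|g(j+1)-g(j)|\le c:=\frac{1-p^{B+1}-\bar p^{B+1}}{(B+1)p\bar p},\qquad1\le j<B.$$
Clearly $c\,p\bar p\le1/(B+1)$. Also $c\le1$, because if $B+1$ coins on a circle are not all equal, some head is followed by a tail.

Let $N=I_1+\dots+I_B$. By exchangeability,
$$\Pr(N\in E)-\mathrm{Bin}(B,p)(E)=B\,\mathbb E\big[(p-I_1)\,g(1+I_2+\dots+I_B)\big].\tag{4}$$

Put $S=I_1+\dots+I_M$. For $0\le j\le M-1$, let $\bar g(j)=\mathbb E\,g(1+H_j)$. Here $H_j$ counts the ones in $B-1$ draws without replacement from $M-1$ items, of which $j$ are ones. Extend $\bar g$ by constants outside this range. Changing one item affects the sample with probability $(B-1)/(M-1)$. So $\bar g$ is Lipschitz with constant $\Lambda=c(B-1)/(M-1)$.

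Conditioning on $S$ and $I_1$, the expectation in (4) equals
$$\frac1M\mathbb E\big[p(M-S)\bar g(S)-\bar pS\,\bar g(S-1)\big]=\frac1M\mathbb E\big[(Mp-S)\bar g(S)+\bar pS\,(\bar g(S)-\bar g(S-1))\big].$$
Since $|\mathrm{Cov}(S,\bar g(S))|\le\Lambda\,\mathrm{Var}(S)$, its absolute value is at most
$$\Lambda\Big(\frac{\mathrm{Var}(S)}M+p\bar p\Big)=\Lambda\big(2p\bar p+(M-1)\mathrm{Cov}(I_1,I_2)\big).$$
Hence (4) is at most $2(B-1)/(M-1)+B\eta+B^2\delta$ in absolute value. Finally, $(B-1)/(M-1)\le B/M$. ∎

## Appendix D. Proof of Prop. 3: Conditional decorrelation of a block

### D.1 Additional notation and standard facts

Norms and inner products refer to the uniform probability measure on $S_n$. The irreducible characters $\chi_\lambda$ are indexed by partitions $\lambda$ of $n$, and the *level* of $\lambda$ is $n-\lambda_1$. A function has *degree at most $t$* if it is a linear combination of products of at most $t$ indicators $\mathbf 1\{w(i)=j\}$. Let $\Omega_t$ be the set of $t$-tuples of distinct points of $[n]$. We use five standard facts.

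**(F1)** The module $\mathbb R^{\Omega_t}$ contains exactly the irreducibles of level at most $t$, and it contains the trivial one once. The functions of degree at most $t$ form the sum of the isotypic components of level at most $t$ (Young's rule; see Ellis et al., 2011).

**(F2)** If $w$ has a conjugation-invariant law, its density is $\sum_\lambda\mathbb E[\chi_\lambda(w)]\chi_\lambda$. The operator $f\mapsto\mathbb Ef(w\,\cdot)$ acts on the $\lambda$-component as the scalar $\mathbb E\chi_\lambda(w)/\chi_\lambda(\mathrm{id})$.

**(F3)** A character of level $j$ depends only on the numbers of cycles of lengths $1,\dots,j$ (Macdonald, 1995, §I.7).

**(F4)** The power sums and Schur functions satisfy $\mathsf p_{\mathrm{type}(w)}=\sum_\lambda\chi_\lambda(w)\mathsf s_\lambda$, and the average of $\mathsf p_{\mathrm{type}(g)}$ over $g\in S_{n_0}$ is $\mathsf s_{(n_0)}$. Moreover, $\mathsf p_q\mathsf s_\mu$ is a signed sum of the $\mathsf s_\lambda$ for which $\lambda/\mu$ is a border strip of size $q$ (Stanley, 1999, §§7.7 and 7.17).

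**(F5)** For the swap of two independent uniform points, the scalar in (F2) is $1/n+(2/n^2)\sum_{(i,j)\in\lambda}(j-i)$ (Diaconis and Shahshahani, 1981).

The sum in (F5) is at most $\sum_i\binom{\lambda_i}2\le n(\lambda_1-1)/2$. So at level $j$, one noise step has a scalar in $[0,\,1-j/(2n)]$. By the choice of $k$, a noise permutation has a scalar
$$0\le r_\lambda\le n^{-16j/q}.\tag{5}$$

Put $v_i=(z_i-z_0)(1,z_i+z_0)$ for $i=1,2$. These vectors are linearly independent. Hence every cycle of $a_{v_i}$ has length $q$, and a cycle of $a_{v_1}$ meets a cycle of $a_{v_2}$ in at most one point. Define
$$w_i=\sigma\,(g_i\oplus a_{v_i})\,\sigma^{-1},\qquad i=1,2,$$
where $\sigma\in S_n$ and the permutations $g_1,g_2$ of $\Gamma$ are independent and uniform.

Conditioning on $x^{z_0}=x$ determines $\tau$ and leaves the other variables in (2) with their original law. The law of the noise is invariant under conjugation and inversion. So, under this conditioning,
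$$\big(x^{z_1}x^{-1},\ x^{z_2}x^{-1}\big)\ \overset{\rm law}=\ \big(\ell_1w_1\ell_0,\ \ell_2w_2\ell_0\big),\tag{6}$$
where $\ell_0,\ell_1,\ell_2$ are independent noise permutations, independent of $(w_1,w_2)$.

### D.2 The law of one member

**Lemma 1 (Character bounds).** Let $c_\lambda=\mathbb E\chi_\lambda(w_i)$. Then $c_\lambda=0$ at levels $1,\dots,q-1$. At every level $j$, the sum of the $|c_\lambda|$ is at most $n^{6j/q}$.

*Proof.* Let $\nu=(n-n_0)/q$. By (F4), $c_\lambda$ is the coefficient of $\mathsf s_\lambda$ in $\mathsf s_{(n_0)}\mathsf p_q^\nu$. So $|c_\lambda|$ is at most the number of ways to build $\lambda$ from the single row $(n_0)$ by adding $\nu$ border strips of size $q$.

Consider such a construction that ends at level $j$. Call a strip *special* if it is not contained in the first row. There are two kinds.

- A strip that avoids the first row adds $q$ cells below it. There are at most $j/q$ such strips, and the presence of one forces $j\ge q$.
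- Suppose that the $i$th strip meets rows 1 and 2, and is added to $\mu$. Row 2 then has length $\mu_1+1$, so $j>\mu_1\ge n_0\ge q$. Also $qi\le n_0+q(i-1)=|\mu|\le\mu_1+j<2j$. So there are at most $2j/q$ such strips.

If $j\ge1$, some strip is special, and hence $j\ge q$. This proves the first claim.

In general there are at most $3j/q$ special strips. A strip added to a given shape is determined by its bottom row, so each special strip has at most $n$ choices. The other strips are forced. The number of constructions ending at level $j$ is thus at most
$$\sum_{i\le3j/q}\binom\nu in^i\le(1+\nu n)^{3j/q}\le n^{6j/q}.\qquad∎$$

By (F1) and (F2), Lemma 1 has two consequences. First,
$$\mathbb E\,\phi(w_i)\text{ is the uniform mean of }\phi\text{ whenever }\deg\phi<q.\tag{7}$$
Second, by (5), the product $w_i\ell_0$ has a density $1+\Delta$, where $\Delta$ is orthogonal to all functions of degree less than $q$ and
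$$\|\Delta\|\le\sum_{j=q}^{n-1}n^{6j/q}\,n^{-16j/q}\le n^{-9}.\tag{8}$$

### D.3 The correlation of two members

**Lemma 2 (Angle between subgroups).** Let $H,H'$ be subgroups of $S_n$, and let $O$ be an $H$-orbit in $\Omega_t$. Suppose that $\Pr(h'\mathbf y\notin O)\le\eta$ for every $\mathbf y\in\Omega_t$, where $h'$ is uniform in $H'$. Let $F$ and $F'$ be right-invariant under $H$ and $H'$ respectively, and let $F'$ have mean zero and degree at most $t$. Then
$$|\langle F,F'\rangle|\le\sqrt\eta\,\|F\|\,\|F'\|.$$

*Proof.* Assume that $\eta<1$. Let $\Pi$ and $\Pi'$ be the averages over $H$ and $H'$, which act as orthogonal projections. On $\mathbb R^{\Omega_t}$, the product $\Pi'\Pi\Pi'$ is a symmetric Markov matrix.

From any starting tuple, the first move lands in $O$ with probability at least $1-\eta$, and the second move then gives the uniform law on $O$. So every row of the matrix dominates $1-\eta$ times one fixed probability vector. Its eigenvalues on the complement of the constants are therefore at most $\eta$.

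By (F1), $\|\Pi\Pi'\|\le\sqrt\eta$ in every irreducible representation of level $1,\dots,t$. Under right translation, $F'$ lies in a sum of such representations. Finally, $\langle F,F'\rangle=\langle F,\Pi\Pi'F'\rangle$. ∎

**Lemma 3 (Low-degree decorrelation).** If $\phi$ has mean zero and degree at most $(q-1)/2$, then
$$|\mathbb E\,\phi(w_1)\phi(w_2)|\le\frac{12}q\|\phi\|^2.$$

*Proof.* Put $t=q-1$. For $b\in S_n$, define $F_b(\sigma)=\phi(\sigma b\sigma^{-1})$. This function is right-invariant under the centralizer of $b$. It has degree at most $t$, because
$$\mathbf 1\{\sigma b\sigma^{-1}(i)=j\}=\sum_y\mathbf 1\{\sigma(y)=i\}\,\mathbf 1\{\sigma(b(y))=j\}.$$

*Step 1: average out $g_2$.* Let $F'=\mathbb E_{g_2}F_{g_2\oplus a_{v_2}}$. It is right-invariant under $H'=\mathrm{Sym}(\Gamma)\times Z$, where $Z$ is the centralizer of $a_{v_2}$ among permutations of the grid. Apply (7) to $\phi$ and $\phi^2$. This shows that $F'$ has mean zero and, by Jensen's inequality, that $\|F'\|\le\|\phi\|$.

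*Step 2: replace $g_1$ by a more symmetric permutation.* Define $\hat g$ by keeping the cycles of $g_1$ of length less than $q$. The number of remaining points of $\Gamma$ is either zero or at least $q$. Arrange them uniformly at random into cycles of length $q$, except for at most one cycle of length strictly between $q$ and $2q$.

The law of $\hat g$ is conjugation-invariant in $\mathrm{Sym}(\Gamma)$, and $\hat g$ has the same short cycles as $g_1$. By (F1)–(F3) for $\mathrm{Sym}(\Gamma)$, the permutations $\hat g$ and $g_1$ give the same expectation to every function of degree less than $q$.

For fixed $\sigma$, both $g\mapsto\phi(\sigma(g\oplus a_{v_1})\sigma^{-1})$ and its square are such functions. Writing $b=\hat g\oplus a_{v_1}$ and using (7), we obtain
$$\mathbb E\,\phi(w_1)\phi(w_2)=\mathbb E_b\langle F_b,F'\rangle,\qquad\mathbb E_b\|F_b\|^2=\|\phi\|^2.\tag{9}$$

Let $X_b\subseteq\Gamma$ be the set of points outside the $q$-cycles of $b$. For each length less than $q$, a uniform permutation of $\Gamma$ has on average one point in cycles of that length. So $\mathbb E|X_b|\le3q$.

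*Step 3: apply Lemma 2.* Let $H$ be the centralizer of $b$. Let $O\subseteq\Omega_t$ be the set of tuples whose points lie in $t$ distinct $q$-cycles of $b$. This is a single nonempty $H$-orbit.

Fix $\mathbf y\in\Omega_t$ and apply a uniform $h'\in H'$. Each coordinate lands in $X_b$ with probability at most $|X_b|/n_0$. Two given coordinates land in the same $q$-cycle of $b$ with the following probabilities.

- If both lie in $\Gamma$, the probability is at most $(q-1)/(n_0-1)\le q/n_0$.
- If exactly one lies in $\Gamma$, the probability is zero.
- If both lie on one cycle of $a_{v_2}$, so do their images. That cycle meets each cycle of $a_{v_1}$ at most once, so the probability is zero.
- If they lie on different cycles of $a_{v_2}$, their images form a uniform pair of that kind. The probability is $(q-1)/(n-n_0-q)\le q/n_0$.

Lemma 2 therefore applies with
$$\eta_b=\frac{t|X_b|+\binom t2q}{n_0},\qquad\mathbb E\,\eta_b\le\frac{3q^2+q^3/2}{n_0}\le\frac{2q^4}n\le\frac{128}{q^2}.$$
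The last two inequalities use $n_0\ge n/q$ and $q^6\le64n$. By (9) and the Cauchy–Schwarz inequality,
$$|\mathbb E\,\phi(w_1)\phi(w_2)|\le\mathbb E_b\big[\sqrt{\eta_b}\,\|F_b\|\big]\,\|\phi\|\le\sqrt{\mathbb E\,\eta_b}\;\|\phi\|^2\le\frac{12}q\|\phi\|^2.\qquad∎$$

### D.4 Putting everything together

Define $\psi(w)=\mathbb Ef(\ell wx)-p$, where $\ell$ is a noise permutation. Then $\psi$ has mean zero, $|\psi|\le1$ and $\|\psi\|^2\le p(1-p)$. Put $W_i=w_i\ell_0$. By (6), the two quantities in Prop. 3 are $|\mathbb E\psi(W_1)|$ and $\mathbb E\,\psi(W_1)\psi(W_2)$.

The first equals $|\langle\psi,\Delta\rangle|$, which is at most $n^{-9}$ by (8).

For the second, write $\psi=\phi+\rho$, where $\phi$ is the orthogonal projection of $\psi$ onto functions of degree at most $(q-1)/2$. By (5), $\|\rho\|\le n^{-8}$. Since $\phi^2$ has degree less than $q$, it is orthogonal to $\Delta$. Hence $\mathbb E\,\phi(W_i)^2=\|\phi\|^2\le1$, and
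$$\mathbb E\,\rho(W_i)^2=\|\rho\|^2+\langle\psi^2-2\psi\phi,\Delta\rangle\le n^{-16}+3n^{-9}\le4n^{-9}.$$
Now
$$\psi(W_1)\psi(W_2)=\phi(W_1)\phi(W_2)+\rho(W_1)\psi(W_2)+\phi(W_1)\rho(W_2).$$
By the Cauchy–Schwarz inequality, each of the last two terms has expectation at most $2n^{-9/2}$.

For the first term, condition on $\ell_0$. The function $w\mapsto\phi(w\ell_0)$ has the same mean, degree and norm as $\phi$. So Lemma 3 bounds the expectation of this term by $(12/q)\|\phi\|^2\le(12/q)\,p(1-p)$. This proves Prop. 3. ∎
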